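# The greatest common divisor condition for chaos synchronization in general networks with multiple delay times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of chaotic units with long coupling delays is expected to split into $K$ synchronized sublattices, where $K$ is the greatest common divisor (GCD) of its loop lengths. For multiple delays, derivations have been restricted to Bernoulli maps on special networks. We treat nonlinear maps on arbitrary strongly connected networks, with any number of delays and with coupling matrices that need not commute. For $K>1$ we prove that, in weak chaos, perturbations of a completely synchronized chaotic trajectory are amplified in one sublattice at a time. With arbitrarily weak common noise, the transverse Lyapunov exponent is at least the longitudinal one, up to an error of order $\ln^2\tau/\tau^2$, where $\tau$ is the unit of delay. Conversely, for maps with positive slope, the exponent transverse to the $K$ sublattices lies below the longitudinal one by at least a constant times $1/\tau$. An example shows that the sign condition cannot be dropped. We also obtain the synchronization threshold of large Bernoulli rings in closed form, including detuning.

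## I. Introduction

Chaotic units which exchange delayed signals can follow a common trajectory, even if the transmission time far exceeds their response time. Which units do so depends on the loops of the network. Kanter *et al.* [1] proposed that there are as many synchronized groups as the GCD of the loop lengths. They derived this rule for Bernoulli maps with one delay, and supported it for several delays by simulations and a mixing argument. Experiments on lasers agree with it [2,3].

For a single delay $\tau$, the rule follows from the relation

$$\lambda(\gamma)\simeq\lambda(1)+\frac{\ln|\gamma|}{\tau}\tag{1}$$

for the master stability function (MSF) [4] at an eigenvalue $\gamma$ of the coupling matrix. Englert *et al.* [5] derived Eq. (1) for Bernoulli maps and conjectured the resulting stability criterion for general chaotic networks. Flunkert *et al.* [6] derived the rotational symmetry of the MSF for fixed points and for orbits of period much shorter than $\tau$, and carried it over to chaos by periodic orbit theory. Scaling arguments and numerical evidence for chaotic trajectories are given in Ref. [7].

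Less is known for multiple delays. Pairs of Bernoulli maps were solved in Ref. [8], and commuting coupling matrices were studied in Ref. [5]. Jiménez Martín *et al.* [9] considered directed rings of Bernoulli maps with two delays. They showed that a GCD above one forces an unstable transverse mode, computed the stable regions numerically, and left a rigorous treatment of general chaotic networks open. The MSF formalism has also been extended to cluster states [10], to heterogeneous delays [11], and to phase-locked states of heterogeneous networks [12]. To our knowledge, the GCD condition has not been proved for multiple delays on general networks, nor for chaotic trajectories with fluctuating slopes.

Our contributions are three. Firstly, we prove that a GCD above one obstructs complete chaos synchronization, whatever the shape of the map. This holds over times of order $\tau^2$ without noise, and for the Lyapunov exponents themselves with arbitrarily weak noise. In the latter setting we also prove Eq. (1). Secondly, we prove the converse for maps with positive slope, and show that it can fail for negative slope. Thirdly, we find the threshold for large rings of the type studied in Ref. [9].

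Section II defines the model and expands its linear response in paths. Section III treats the obstruction, and Section IV the stable states. Section V summarizes the results and their limits.

## II. Coupled chaotic maps with multiple delays

### A. Model and sublattices

We consider $N$ units obeying

$$u_t^i=\sum_{l=0}^{L}w_l\sum_{j=1}^N G^{(l)}_{ij}\,f_{t,l}(u^j_{t-\tau_l}),\qquad \tau_l=k_l\tau+d_l .\tag{2}$$

The weights are positive and add up to one, and $w$ denotes the smallest. The term $l=0$ is the internal dynamics, with $w_0=1-\epsilon$, $G^{(0)}=I$, $k_0=0$ and $d_0=1$.

For $l\ge1$, the matrices $G^{(l)}$ are nonnegative with unit row sums, and the $k_l$ are positive integers without a common factor. The integers $d_l\ge0$ are fixed detunings. Negative detunings reduce to this case on lowering $\tau$ by a constant. We write $k_{\max}$ and $\tau_{\max}$ for the largest $k_l$ and $\tau_l$.

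The maps are

$$f_{t,l}(u)=(1-\sigma)f(u)+\sigma\left[(1-u)\,\omega_{t,l}+u\,\omega'_{t,l}\right].\tag{3}$$

Here $f$ is a piecewise smooth map of $[0,1]$ into itself, with one-sided derivatives at break points. The variables $\omega,\omega'$ are independent, uniform on $[0,1]$, and common to all units. For $\sigma=0$ the system is deterministic, and for $L=2$ it is then the model of Ref. [9].

We assume throughout that

$$|f'|\le M,\qquad M\ge1,\qquad (1-\epsilon)M<1 .\tag{4}$$

For Bernoulli maps, $f(u)=au \bmod 1$, this is the usual condition for weak chaos. The bound $M$ also holds for $f'_{t,l}$. Constants called $C$ may depend on $M$ and on the network, including the $w_l$, $k_l$ and $d_l$. They never depend on $\tau$, $\sigma$ or the trajectory.

Each entry $G^{(l)}_{ij}>0$ with $l\geq1$ defines a link $j\to i$ of length $k_l$. We assume that this graph is strongly connected, and call $K$ the GCD of its loop lengths.

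Fix a unit $o$, and let $c(i)$ be the length modulo $K$ of a walk from $o$ to $i$. The choice of walk is irrelevant, since any two can be closed by the same return walk. Thus

$$c(i)\equiv c(j)+k_l \pmod K\quad\text{whenever } G^{(l)}_{ij}>0 .\tag{5}$$

The level sets of $c$ are the sublattices. All $K$ of them are nonempty, because each unit receives a link of every type and the $k_l$ have no common factor. By Eq. (5), the states which are constant on each sublattice form an invariant manifold $\mathcal M_K$. It contains the manifold of complete synchronization, and equals it for $K=1$.

The lengths of closed walks through $o$ are closed under addition and have GCD $K$. They therefore include all large multiples of $K$. Hence there is an $n_0\geq1$ such that, for every $n\ge n_0$, any two units with $c(i)-c(j)\equiv n$ are joined by a walk $j\to i$ of length exactly $n$.

### B. Master stability function

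Small perturbations obey

$$\delta_t^i=\sum_{l,j}w_l\,G^{(l)}_{ij}\,f'_{t,l}(u^j_{t-\tau_l})\,\delta^j_{t-\tau_l}.\tag{6}$$

A *kick* is a vector added to $\delta_t$ at a single time. Every solution is a finite sum of responses to kicks. Lyapunov exponents are understood as upper growth rates, $\limsup t^{-1}\ln|\cdot|$, maximized over the kicks, so no ergodicity is assumed. Stability always means linear stability.

On a completely synchronized trajectory $u_t^i=s_t$, we define the MSF $\lambda(\gamma)$ as the exponent of

$$\xi_t=\sum_{l=0}^L\gamma^{k_l}\,b_{t,l}\,\xi_{t-\tau_l},\qquad b_{t,l}=w_lf'_{t,l}(s_{t-\tau_l}).\tag{7}$$

The trajectory is chaotic if $\lambda(1)>0$. For $L=1$, Eq. (7) is the usual master stability equation.

For several delays the matrices need not have a common eigenbasis. Nevertheless, if $\gamma^K=1$, Eq. (5) shows that $\delta^i_t=\gamma^{-c(i)}\xi_t$ solves Eq. (6). For $K>1$, the quantity $\lambda(e^{2\pi\mathrm i/K})$ is therefore a lower bound on the exponent transverse to complete synchronization.

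### C. Expansion in paths

We use the space-time picture of delay systems [13], in which perturbations resemble directed polymers [14]. A *step* $e=(t,l)$ leads from time $e^-=t-\tau_l$ to time $e^+=t$. A *path* $\pi$ is a sequence of consecutive steps, of types $l_1,\dots,l_r$. It has length $n=\sum_m k_{l_m}$, drift $D=\sum_m d_{l_m}$ and duration $n\tau+D$. Put

$$G(\pi)=G^{(l_r)}\cdots G^{(l_1)},\qquad W(\pi)=\prod_m Mw_{l_m}.$$

Iterating Eq. (6) expresses the response of unit $i$ to a unit kick at $j$ as a sum over paths. The contribution of $\pi$ is at most $W(\pi)G(\pi)_{ij}$ in modulus. It vanishes unless $c(i)-c(j)\equiv n$.

Large drifts are suppressed. By Eq. (4) we can choose first $x\in(1,2]$ and then $y\in(0,1)$ such that $M\sum_l w_lx^{d_l}y^{k_l}<1$. The sum of $W(\pi)x^Dy^n$ over all paths from a given time is then a convergent geometric series, with value $C_0\geq1$. Consequently,

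$$\sum_{n\le n_*,\ D\ge D_*}W(\pi)\le C_0\,x^{-D_*}y^{-n_*}.\tag{8}$$

Given $\vartheta\in(0,1]$, choose $A$ with $x^A\ge C_0/(y\vartheta)$. Among the paths of duration $\theta\tau$, with $\theta\ge1$, those with $D>A\theta$ have total weight $W$ at most $\vartheta^\theta$. We call the others *retained*. They satisfy

$$\theta(1-A/\tau)\le n\le\theta,\qquad n+D\le(1+A)\theta .\tag{9}$$

Finally, we coarse-grain the retained paths on an integer scale $B\ge1$. Take the longest initial *segment* with $n+D\le B$, which may be empty. Mark the next step, if there is one, and repeat the procedure after it. This produces $r+1$ segments separated by $r$ marked steps. The *skeleton* of the path is the list of the pairs $(n,D)$ of its segments and of the types of its marked steps.

The cutting rule involves only the numbers in this list. Hence the paths with a given skeleton are exactly those obtained by filling each segment, independently, with any path having the recorded $(n,D)$. Each segment has at most $B$ steps. A segment together with the following mark has $n+D>B$, so that

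$$r\le R:=(1+A)\theta/B,\qquad \#\{\text{skeletons with } r \text{ marks}\}\le\left[(B+1)^2(L+1)\right]^{r+1}.\tag{10}$$

## III. Obstruction to complete synchronization

### A. Confinement of perturbations

The first result needs no noise and no assumption on $f$ beyond Eq. (4).

**Result 1.** *There are constants $\eta,\beta,C>0$ such that, along every trajectory, a unit kick to unit $j$ at time $t_0$ produces*

$$|\delta_t^i|\le Ce^{-\beta\tau}\quad\text{if}\quad 0\le t-t_0\le\eta\tau^2\ \text{ and }\ c(i)\not\equiv c(j)+\lfloor (t-t_0)/\tau\rfloor .\tag{11}$$

*If $\tau$ is large and the largest Lyapunov exponent $\lambda$ is positive, there are arbitrarily late unit kicks for which, within this time interval, a unit of the remaining sublattice reaches $|\delta^i_t|\ge e^{\eta\lambda\tau^2}/(C\tau)$.*

To prove Eq. (11), note that a path with $D<\tau$ has $n=\lfloor(t-t_0)/\tau\rfloor$ and cannot reach unit $i$. By Eq. (8), the other paths contribute at most $C_0x^{-\tau}y^{-\eta\tau}$. We choose $\eta$ with $y^{-\eta}=x^{1/2}$, and $\beta=\frac12\ln x$.

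For the second statement, divide time into intervals of length $T=\lfloor\eta\tau^2\rfloor\geq\tau_{\max}$. Let $\chi_m$ be the largest response to a single-unit kick of size one within the $m$th interval. A preceding history of amplitude $H$ acts on that interval as at most $N\tau_{\max}$ such kicks, each of size at most $MH$. The amplitude therefore grows by at most $NM\tau_{\max}\chi_m$ across the interval, and so

$$\limsup_m\chi_m\ge \frac{e^{\lambda T}}{NM\tau_{\max}} .$$

Since $\lambda\le\ln M$, this gives the stated lower bound. For large $\tau$ it exceeds the bound (11), so the responding unit lies in the remaining sublattice. ∎

Thus, for $K>1$, a completely synchronized trajectory with $\lambda$ of order $1/\tau$ develops differences between sublattices that are amplified exponentially in $\tau$.

### B. Symmetry of the master stability function

After a time of order $\tau^2$, paths of equal duration and different length can have comparable weights. Their contributions to Eq. (7) might then cancel. We now show that weak noise prevents such cancellations from changing the exponent.

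**Result 2.** *Let $0<|\gamma|\le1$ and $0<\sigma\le1$. There is a constant $C$, depending also on $|\gamma|$, such that the following holds for $\tau\ge C\ln(2/\sigma)$. Almost surely, a completely synchronized trajectory with $\lambda(1)>0$ satisfies*

$$\left|\lambda(\gamma)-\lambda(1)-\frac{\ln|\gamma|}{\tau}\right|\le C\,\frac{\ln^2(\tau/\sigma)}{\tau^2}.\tag{12}$$

The error is $o(1/\tau)$ even if the noise vanishes with the delay, provided that $\ln(1/\sigma)=o(\sqrt\tau)$. For one delay this proves Eq. (1). For several delays and $K>1$, the choice $\gamma=e^{2\pi\mathrm i/K}$ shows that complete synchronization is unstable as soon as $\lambda(1)$ exceeds the error term.

The proof adapts the fractional moment method of Aizenman and Molchanov [15]. Let $g_\gamma(t,t_0)$ be the response of Eq. (7) to a unit kick. It is the sum, over paths from $t_0$ to $t$, of the products of the step weights $X_e=\gamma^{k_l}b_e$, with $g_\gamma(t,t)=1$. Put $\nu=w\sigma|\gamma|^{k_{\max}}/8$.

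We first establish an inequality for any fixed steps $e_1,\dots,e_r$ with $e_m^+\le e_{m+1}^-$ for $0\le m\le r$, where $e_0^+:=t_0$ and $e_{r+1}^-:=t$:

$$\mathbb E\left|\frac{\nu^r\prod_{m=0}^rg_\gamma(e^-_{m+1},e_m^+)}{g_\gamma(t,t_0)}\right|^{1/2}\le1 .\tag{13}$$

The difficulty is that the slopes depend on the trajectory, which itself depends on the noise. To separate the two, consider a step $e$ with input $s=s_{e^-}$, and set

$$\bar\omega_e=(1-s)\omega_e+s\,\omega'_e,\qquad z_e=\omega'_e-\omega_e .$$

The trajectory depends only on the $\bar\omega_e$, while $z_e$ enters $b_e$ through the term $w_l\sigma z_e$. The change of variables has unit determinant. Given the past, $(\bar\omega_e,z_e)$ is therefore uniform on a parallelogram of unit area.

Let $\ell_e=\ell(\bar\omega_e)$ be the length of the section of this parallelogram at $\bar\omega_e$. We may generate the process by drawing first all the $\bar\omega_e$, in time order, and afterwards each $z_e$ independently and uniformly on its section. The conditional density of $\bar\omega_e$ on $[0,1]$ is $\ell$, so

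$$\mathbb E\big[\ell_e^{-1/2}\,\big|\,\text{past}\big]=\int_0^1\ell^{1/2}\,d\bar\omega\le1 .\tag{14}$$

For $z$ uniform on an interval of length $\ell$, the mean of $|z-\zeta|^{-1/2}$ is at most $(8/\ell)^{1/2}$ for every complex $\zeta$. Hence, given all the $\bar\omega$, the $X_e$ are independent, and the mean of $|X_e-\zeta|^{-1/2}$ is at most $(\nu\ell_e)^{-1/2}$.

The function $P_0=g_\gamma(t,t_0)$ is affine in each $X_e$. Define $P_m=\partial P_{m-1}/\partial X_{e_m}$, which does not contain $X_{e_1},\dots,X_{e_m}$. Then $P_r$ is the product in Eq. (13). Averaging $|P_{m-1}|^{-1/2}$ over $X_{e_m}$ gives at most $(\nu\ell_{e_m})^{-1/2}|P_m|^{-1/2}$. We do this for $m=1,\dots,r$, and then apply Eq. (14) from the last step to the first. This proves Eq. (13).

If the $e_m$ make up a complete path, then $P_r=1$, which shows that $g_\gamma(t,t_0)\ne0$ almost surely. Equation (13) also holds for $g_1$ with the same $\nu$.

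Now let $(\gamma_a,\gamma_b)$ be $(1,\gamma)$ or $(\gamma,1)$. We use the skeletons of Section II C with $\vartheta=|\gamma|$ and

$$B=\left\lfloor\frac{\tau\ln x-\ln C_0}{\ln(1/\nu y)}\right\rfloor .$$

Under the hypothesis on $\tau$, we have $1\le B<\tau$ and $B\ge\tau/[C\ln(2/\sigma)]$.

Consider a segment from $t'$ to $t''$ with recorded pair $(n,D)$. Let $h$ be the sum of $\prod b_e$ over the paths that can fill it. Since $D<\tau$, every other path from $t'$ to $t''$ has drift at least $\tau$ and length at most $B$. By Eq. (8),

$$\left|g_{\gamma_b}(t'',t')-\gamma_b^n h\right|\le C_0x^{-\tau}y^{-B}\le\nu^B .$$

We use this to bound each $h$ in the skeleton expansion of $g_{\gamma_a}$. With $\theta=(t-t_0)/\tau$, Eq. (9) gives

$$|g_{\gamma_a}(t,t_0)|\le|\gamma_a|^\theta+|\gamma_a|^{\theta(1-A/\tau)}|\gamma_b|^{-\theta}Z,\tag{15}$$

$$Z=\sum_{\text{skeletons}}M^r\prod_{\text{segments}}\left(|g_{\gamma_b}(t'',t')|+\nu^B\right).$$

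Expand each product into $2^{r+1}$ terms. In a given term, fill every segment that contributes $\nu^B$ with one fixed path, which has at most $B$ steps. Apply Eq. (13) to the steps of these paths together with the marked steps. This bounds the mean square root of the term, divided by $|g_{\gamma_b}(t,t_0)|$, by $(M/\nu)^{r/2}$.

The square root is subadditive, so Eq. (10) yields

$$\mathbb E\left(\frac{Z}{|g_{\gamma_b}(t,t_0)|}\right)^{1/2}\le2Q^{R+1},\qquad Q=2(B+1)^2(L+1)(M/\nu)^{1/2}.$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely

$$Z\le4t^4Q^{2R+2}\,|g_{\gamma_b}(t,t_0)|$$

for each $t_0$ and all sufficiently large $t$. Write $\tilde\lambda(\gamma)=\lambda(\gamma)-\tau^{-1}\ln|\gamma|$. Taking growth rates in Eq. (15), we obtain

$$\tilde\lambda(\gamma_a)\le\max\{0,\ \tilde\lambda(\gamma_b)+\mathcal E\},\qquad \mathcal E=\frac{2(1+A)\ln Q}{B\tau}+\frac{A\ln(1/|\gamma|)}{\tau^2}.$$

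Here $\mathcal E\le C\tau^{-2}\ln^2(\tau/\sigma)$. When $\lambda(1)>0$, the two choices of $(\gamma_a,\gamma_b)$ give the two sides of Eq. (12). ∎

For a constant slope $a>1$, the instability requires no noise, by an argument of the kind used in Refs. [5,9]. Insert $\xi_t=\exp[(\Lambda+2\pi\mathrm i/K)t/\tau]$ into Eq. (7) with $\gamma=e^{2\pi\mathrm i/K}$. As $\tau\to\infty$, the characteristic equation converges locally uniformly to $a\sum_lw_le^{-k_l\Lambda}=1$. This equation has a root $\Lambda>0$, because $a>1>aw_0$. By Hurwitz's theorem, an unstable root persists for large $\tau$.

## IV. Complete and sublattice synchronization

### A. Gap between the exponents

Consider now any trajectory in $\mathcal M_K$. Let $\lambda_\parallel$ be the exponent for kicks that are constant on each sublattice. Let $\lambda_\perp$ be the exponent of the seminorm

$$\operatorname{osc}\delta=\max_{c(i)=c(i')}|\delta^i-\delta^{i'}| ,$$

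which measures the distance from $\mathcal M_K$.

**Result 3.** *Suppose that the delays are in exact resonance, $\tau_l=k_l\tau$ for $l\geq1$, and that $a_-\le f'_{t,l}\le M$ for some $a_-\in(0,1]$. There are $\Gamma>0$ and $\tau_*$, depending only on the network, $a_-$ and $M$, such that every trajectory in $\mathcal M_K$ satisfies*

$$\lambda_\perp\le\lambda_\parallel-\frac{\Gamma}{\tau}\qquad(\tau\ge\tau_*).\tag{16}$$

No noise is needed, and the slopes may fluctuate arbitrarily between their bounds. The proof uses the contraction property of stochastic matrices, which also underlies the analysis of time-varying networks in Ref. [16]. The point to establish is that the contraction per delay time does not deteriorate as $\tau$ grows.

Give unit $j$ a unit kick. In $\mathcal M_K$, the slopes met along a path depend only on the path and on $c(j)$. Therefore

$$\delta_t=\sum_\pi b(\pi)\,G(\pi)\,\mathbf e_j,\qquad 0<b(\pi)\le W(\pi).$$

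Let $Y_t=\sum_\pi b(\pi)$. This is the sum of the $K$ sublattice amplitudes obtained by kicking the whole sublattice of $j$, so its growth rate is at most $\lambda_\parallel$. A path made only of steps of type 1 shows that $\lambda_\parallel\ge\tau^{-1}\ln(wa_-)$.

We use skeletons with

$$\vartheta=wa_-/2,\qquad B=\lceil4(1+A)(n_0+k_{\max})\rceil,\qquad\tau\ge\tau_*=2A .$$

For a given skeleton, each segment starts in a definite sublattice. Summing over the paths that fill it gives a matrix $hS$. Here $h$ is the sum of the weights $b$, and $S$ is a convex combination of the matrices $G(\pi)$. By Eq. (5), neither $S$ nor any $G^{(l)}$ increases $\operatorname{osc}$.

None of the paths filling a segment is an initial part of another, so their products $\prod w_l$ add up to at most one. Each has at most $B$ steps, whence $h\le M^B$.

Call a segment *long* if $n\ge n_0$. Then every unit $j'$ of its initial sublattice is joined to every unit $i'$ of its final sublattice by a walk of length $n$. Appending $D$ internal steps turns this walk into a path that fills the segment; this is where exact resonance is used. If $G_{\min}$ is the smallest positive entry of the coupling matrices, it follows that

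$$S_{i'j'}\ge q_0:=(wa_-G_{\min}/M)^B .$$

Any two of these rows of $S$ share a probability mass of at least $q_0$. A long segment therefore multiplies $\operatorname{osc}$ by at most $(1-q_0)h$.

By Eq. (9), a retained path has length at least $\theta/2$. By Eq. (10), its marked steps and short segments account for a length of at most

$$(r+1)(n_0+k_{\max})\le\theta/4+n_0+k_{\max}.$$

Each long segment has length at most $B$, so there are at least $\theta/(4B)-1$ of them. Summing over skeletons and adding the discarded paths, we find

$$\operatorname{osc}\delta_t\le(1-q_0)^{\theta/(4B)-1}\,Y_t+\vartheta^\theta .$$

The first term grows at a rate of at most $\lambda_\parallel-q_0/(4B\tau)$, and the second at a rate of at most $\lambda_\parallel-\tau^{-1}\ln2$. This proves Eq. (16) with $\Gamma=q_0/(4B)$. ∎

### B. The GCD condition

Result 3 gives stable chaos synchronization whenever $0<\tau\lambda_\parallel<\Gamma$. This regime is realized on every network.

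**Result 4.** *For each network in exact resonance there is an $M_*>1$ with the following property. Let $f$ be any map with $1<\inf f'\le\sup f'\le M_*$, and let $\sigma\geq0$ satisfy $a_\sigma:=(1-\sigma)\inf f'-\sigma>1$. Then, for large $\tau$, every trajectory in $\mathcal M_K$ has $\lambda_\parallel>0>\lambda_\perp$. If $\sigma>0$, or if $f$ is a Bernoulli map, complete chaos synchronization is (almost surely) stable if and only if $K=1$.*

Fix $M>1$ satisfying Eq. (4), and take $\Gamma$ from Result 3 with $a_-=1$. Choose $M_*\in(1,M]$ so close to one that $\epsilon M_*/(1-w_0M_*)<e^\Gamma$. All coefficients of Eq. (6) are nonnegative, so comparison with exponential sequences gives

$$\frac{\ln a_\sigma}{\tau_{\max}}\le\lambda_\parallel\le\frac1\tau\ln\frac{\epsilon M_*}{1-w_0M_*}<\frac\Gamma\tau .$$

Equation (16) then yields $\lambda_\perp<0$, which for $K=1$ is complete synchronization.

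The same lower bound applies to $\lambda(1)$. For fixed $\sigma>0$ and large $\tau$ it exceeds the error in Eq. (12), so complete synchronization is unstable for $K>1$. The noiseless Bernoulli case was treated at the end of Section III. ∎

### C. Maps with negative slope

For multiple delays, $K=1$ does not guarantee a gap for every map. Take two mutually coupled units with delays $\tau$ and $2\tau$, where $\tau$ is even. The loops have lengths 2, 3 and 4, so $K=1$. Let $\sigma=0$ and $f(u)=1-(au\bmod1)$, with $a>1$.

Write the amplitude of the mode with eigenvalue $\chi=\pm1$ as $(-1)^t\psi_t$. Then

$$\psi_t=aw_0\psi_{t-1}-a\chi\left(w_1\psi_{t-\tau}+w_2\psi_{t-2\tau}\right).$$

For the transverse mode, $\chi=-1$, all coefficients are positive and add up to $a$. This mode grows, and its response dominates that of the longitudinal mode in modulus. Hence $\lambda_\perp>0$ and $\lambda_\perp\ge\lambda_\parallel$ for every $a>1$ and all coupling strengths.

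The mechanism is related to the sign symmetries discussed in Ref. [5], and to the anticorrelation observed for oscillators in Ref. [9]. It shows that Results 3 and 4 do not extend to slopes of arbitrary sign.

### D. Directed rings and sensitivity to detuning

For the rings of Ref. [9] the size of the stable region can be made explicit. Take $N$ Bernoulli maps with $\sigma=0$, and let both coupling matrices be the cyclic shift. The delays are $\tau_1=p\tau+d_1$ and $\tau_2=q\tau+d_2$, with $p<q$ coprime. The weights are $w_1=\epsilon(1-\kappa)$ and $w_2=\epsilon\kappa$. Then $K=\gcd(N,q-p)$. Define

$$\alpha=\frac{2\pi K}N,\qquad\Delta=q\tau_1-p\tau_2,\qquad V=\frac{\Delta^2}{w_0}+\frac{q^2}{w_1}+\frac{p^2}{w_2}-(q-p-\Delta)^2 .$$

**Result 5.** *Fix the weights, $p$, $q$, the detunings and $\rho>0$. Put $a=1+\rho\alpha^2/(2V)$, and let $N$ be sufficiently large. If $\rho<1$, the manifold $\mathcal M_K$ is stable for every $\tau$. If $\rho>1$, it is unstable for all large $\tau$. In this sense the critical slope is*

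$$a_c\simeq1+\frac{2\pi^2K^2}{N^2V}.\tag{17}$$

The transverse modes have eigenvalues $\chi$ with $\chi^N=1$ and $\chi^{q-p}\ne1$. For these, $\chi^{q-p}$ runs through the nontrivial $(N/K)$th roots of unity. A solution proportional to $\zeta^{-t}$ requires

$$\frac1a=\sum_{l=0}^2w_l\zeta_l,\qquad(\zeta_0,\zeta_1,\zeta_2)=(\zeta,\ \chi\zeta^{\tau_1},\ \chi\zeta^{\tau_2}),\tag{18}$$

and these numbers satisfy $\zeta_0^{-\Delta}\zeta_1^q\zeta_2^{-p}=\chi^{q-p}$.

Let $\langle\cdot\rangle$ denote the average with weights $w_l$, and put $v=(-\Delta/w_0,\ q/w_1,\ -p/w_2)$. Then $V$ is the variance of $v$, and is positive.

Suppose that Eq. (18) has a root with $|\zeta|\le1$, and let $\phi_l\in(-\pi,\pi]$ be the phases of the $\zeta_l$. The real part of Eq. (18) forces $1-|\zeta_l|=O(\alpha^2)$ and $\phi_l=O(\alpha)$, and gives

$$1-1/a\ge\tfrac12\langle\phi^2\rangle-O(\alpha^4).$$

The imaginary part gives $\langle\phi\rangle=O(\alpha^3)$. The relation between the $\zeta_l$ gives $|\langle v\phi\rangle|\ge\alpha$. Applying the Cauchy–Schwarz inequality to $\langle(v-\langle v\rangle)\phi\rangle$, we find $\langle\phi^2\rangle\ge\alpha^2/V-O(\alpha^4)$. Thus $\rho\ge1-O(\alpha^2)$, uniformly in $\tau$, which proves the first claim.

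For the second claim, choose $\chi^{q-p}=e^{\mathrm i\alpha}$ and $\phi_l=\alpha(v_l-\langle v\rangle)/V$. Then $\langle\phi\rangle=0$, $\langle\phi^2\rangle=\alpha^2/V$ and $\langle v\phi\rangle=\alpha$. Because $p$ and $q$ are coprime, the last identity ensures that there is a number $U$ of unit modulus with

$$\chi e^{\mathrm id_1\phi_0}U^p=e^{\mathrm i\phi_1},\qquad\chi e^{\mathrm id_2\phi_0}U^q=e^{\mathrm i\phi_2}.$$

Following the usual construction of the large-delay spectrum [17], take a $\tau$th root $\zeta_\tau$ of $U$ that tends to $e^{\mathrm i\phi_0}$, and set $\zeta=\zeta_\tau e^{-\Lambda/\tau}$. The right side of Eq. (18) converges locally uniformly to $\langle e^{\mathrm i\phi-k\Lambda}\rangle$. For $\Lambda=O(\alpha^2)$, this limit equals $1-\alpha^2/(2V)-\langle k\rangle\Lambda+O(\alpha^3)$. By Rouché's theorem the limiting equation has a root

$$\Lambda=\frac{(\rho-1)\alpha^2}{2V\langle k\rangle}+O(\alpha^3).$$

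Its real part is positive for $\rho>1$ and small $\alpha$. By Hurwitz's theorem, an unstable root persists for large $\tau$. ∎

Equation (17) accounts for the shrinking of the stable regions with $N$ seen in Ref. [9]. The best division of the coupling is $\kappa=p/(p+q)$. A fixed detuning does not close the window of synchronization, but for large $|\Delta|$ the coefficient of $N^{-2}$ decreases as $\Delta^{-2}$.

For $p=1$, $q=2$, $\Delta=0$ and $\epsilon=\kappa=1/2$, we have $V=19$. Although it is asymptotic, Eq. (17) then gives $a_c\approx1.115$ for $N=3$ and $a_c\approx1.065$ for $N=4$. This agrees with the finding of Ref. [9] that at $a=1.1$ three units synchronize and four do not.

## V. Summary

We have extended the GCD condition from Bernoulli rings with two delays to nonlinear maps on arbitrary strongly connected networks with any number of delays. Perturbations remain confined to one sublattice at a time over intervals of order $\tau^2$. With arbitrarily weak common noise, this confinement gives the symmetry of the MSF on chaotic trajectories, and the instability of complete synchronization for $K>1$. For positive slopes, the $K$ sublattices are protected by a gap of order $1/\tau$ between the longitudinal and transverse exponents. For negative slopes the gap can be absent even when $K=1$.

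The results concern the linear stability of maps under the uniform condition (4). For nonconstant slopes, the infinite-time statement of Result 2 relies on noise; without noise we have proved only the finite-time obstruction of Result 1. The gap of Result 3 is proved at exact resonance. Removing these restrictions, and treating continuous-time units such as lasers, remain open problems.
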